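\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newcommand{\DLAL}{\ensuremath{\mathit{DLAL}}}
\newcommand{\Dmu}{\ensuremath{\mathit{DLAL}_\mu}}
\newcommand{\Fmu}{\ensuremath{\mathrm{F}_\mu}}
\newcommand{\pa}{\mathord{\S}}
\newcommand{\fm}{\multimap}
\newcommand{\fli}{\Rightarrow}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Const}{\mathsf{Const}}

\title{Verification of Ptime reducibility with recursive types:\\
the complexity of type inference in Dual Light Affine Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atassi, Baillot and Terui showed that one can decide in polynomial time whether a system F term can be decorated into a term of Dual light affine logic (\DLAL), and hence certified to reduce in polynomial time. We extend this theorem to system F with arbitrary equirecursive types, where a decoration may unfold the given types without bound. We prove that the problem is decidable, and in fact Pspace-complete. It stays in polynomial time when no bound type variable is free in a recursive or shared part of an annotation. This case contains all system F terms and all untyped lambda-terms. For the latter we obtain a quadratic time criterion which needs no annotation and is sound and complete for the Ptime functions.
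\end{abstract}

\section{Introduction}

Light logics \cite{Gir98} bound the running time of a program by restricting duplication through modalities. Dual light affine logic \cite{BT09} turns this idea into a type system for the lambda calculus. Its terms of fixed depth normalize in polynomially many beta steps, and they represent all Ptime functions.

\textbf{Inference.} Placing the modalities by hand is tedious. The main theorem of Atassi, Baillot and Terui \cite[Theorem 5.5]{ABT07} removes this burden: given a Church-style system F term, one can decide in polynomial time whether its types can be decorated so that it is typable in \DLAL. The proof attaches parameters to the nodes of the types, and solves boolean and linear constraints over them. It needs a system F typing to start from, and it needs types to have finitely many nodes.

\textbf{Recursive types.} The complexity bound itself does not need finite types. Recursive types are also useful: they give data-types with constant time destructors, and they give the type $U=\mu\al.\al\to\al$ to every untyped term. We therefore take as input language the system \Fmu, that is system F with equirecursive types and no positivity condition. The target is the corresponding extension \Dmu\ of \DLAL.

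A recursive type is an infinite tree, and its decorations need not have the same period. So there are now infinitely many parameters and constraints, and decidability is no longer clear. Call a term \emph{tame} if no type variable bound in it is free in a recursive or shared part of an annotation. Our results are the following.
\begin{enumerate}[(1)]
\item The \Dmu\ typing problem for \Fmu\ terms is Pspace-complete (Theorem \ref{t-main}).
\item For tame terms it is decidable in polynomial time (Theorem \ref{t-tame}). System F terms are tame, so this contains the theorem of \cite{ABT07}.
\item For untyped terms, quadratic time suffices, and a typing of least depth is found. The resulting criterion captures exactly the Ptime functions (Section \ref{s-untyped}). The same algorithm decides typability of untyped terms in propositional \DLAL, for which polynomial time was conjectured in \cite[Section 8]{ABT07}.
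\end{enumerate}

The main difficulty is the upper bound in (1). The constraints form the configuration graph of a pushdown system with regular tests on the stack, and reachability in such systems is Exptime-hard in general \cite{EKS03}. We show that the graphs arising from type instantiation have an exchange property, which allows one to consider only paths of polynomial Strahler number.

\textbf{Related work.} Our local conditions, and the strategy of solving the boolean constraints before the linear ones, are adapted from \cite{ABT07}. We use absolute levels instead of doors, in the spirit of \cite{BM10}. Polynomial inference algorithms for propositional elementary type systems appear in \cite{BT05,CDR08}. Severi \cite{Sev18} infers a guarded recursion modality in recursive types by integer constraints, without quantifiers.

That type fixpoints do not affect the complexity of light logics goes back to \cite{Gir98}. The bound of Theorem \ref{t-sound} is of the kind proved in \cite{Ter07,BT09}; we include a proof that covers \Dmu. Fixpoints and Scott encodings are used to characterize Ptime in \cite{BrT10,BDR18}, and our simulation of machines follows that approach. Exploring pushdown runs of small Strahler number in small space is a known technique \cite{EGKL11,GV16}. We know of no earlier decidability result for decoration in a light logic with both quantifiers and equirecursive types.

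\section{From system \Fmu\ to \Dmu}

The types of \Fmu\ and of \Dmu\ are given by
\begin{align*}
T&::=\al\mid T\to T\mid\forall\al.T\mid\mu\al.T,\\
A,B&::=\al\mid A\fm B\mid A\fli B\mid\pa A\mid\forall\al.A\mid\mu\al.A .
\end{align*}
An arrow or a quantifier must separate $\mu\al$ from each occurrence of $\al$. A type is identified with its unfolding, a possibly infinite tree, up to renaming of bound variables. The erasure $A^-$ removes $\pa$ and turns both arrows into $\to$. We call $A$ a \emph{decoration} of $A^-$.

Terms are the well-typed Church-style terms built from $x^T$, $\la x^T.M$, $(M)N$, $\La\al.M$ and $(M)T$, with the usual eigenvariable condition. Bound variables are named apart. The rules of \Dmu\ are those of \DLAL, recalled in Figure \ref{f-rules}.

\begin{figure}[ht]
\small
\begin{gather*}
\frac{}{;x:A\vdash x:A}\,(\mathrm{Id})\qquad
\frac{\Gamma;\Delta\vdash M:A}{\Gamma,\Gamma';\Delta,\Delta'\vdash M:A}\,(\mathrm{Weak})\qquad
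\frac{x_1:A,x_2:A,\Gamma;\Delta\vdash M:B}{x:A,\Gamma;\Delta\vdash M[x/x_1,x/x_2]:B}\,(\mathrm{Cntr})\\[1ex]
\frac{\Gamma;x:A,\Delta\vdash M:B}{\Gamma;\Delta\vdash\la x^{A^-}.M:A\fm B}\,({\fm}\,\mathrm i)\qquad
\frac{\Gamma;\Delta\vdash M:A\fm B\quad\Gamma';\Delta'\vdash N:A}{\Gamma,\Gamma';\Delta,\Delta'\vdash(M)N:B}\,({\fm}\,\mathrm e)\\[1ex]
\frac{x:A,\Gamma;\Delta\vdash M:B}{\Gamma;\Delta\vdash\la x^{A^-}.M:A\fli B}\,({\fli}\,\mathrm i)\qquad
\frac{\Gamma;\Delta\vdash M:A\fli B\quad;z:C\vdash N:A}{\Gamma,z:C;\Delta\vdash(M)N:B}\,({\fli}\,\mathrm e)\\[1ex]
\frac{;\Gamma,\Delta\vdash M:A}{\Gamma;\pa\Delta\vdash M:\pa A}\,(\pa\,\mathrm i)\qquad
\frac{\Gamma;\Delta\vdash N:\pa A\quad\Gamma';x:\pa A,\Delta'\vdash M:B}{\Gamma,\Gamma';\Delta,\Delta'\vdash M[N/x]:B}\,(\pa\,\mathrm e)\\[1ex]
\frac{\Gamma;\Delta\vdash M:A}{\Gamma;\Delta\vdash\La\al.M:\forall\al.A}\,(\forall\,\mathrm i)\qquad
\frac{\Gamma;\Delta\vdash M:\forall\al.A}{\Gamma;\Delta\vdash(M)B^-:A[B/\al]}\,(\forall\,\mathrm e)
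\end{gather*}
\caption{Typing rules. In ($\fli$ e), $z:C$ may be absent. In ($\forall$ i), $\al$ is not free in $\Gamma,\Delta$. In ($\pa$ e), no term or type variable is captured.}\label{f-rules}
\end{figure}

\textbf{Patterns.} \emph{Positions} in a type are those of its erasure. They are words over $\{0,1,2\}$, where $0$ and $1$ lead to the two sides of an arrow and $2$ to the body of a quantifier. A position is \emph{internal} if it carries an arrow or a quantifier.

Let $\tau(A)$ be the number of leading $\pa$ in $A$. For a position $p\neq\epsilon$, put $b_A(p)=1$ if $p$ is the left child of a $\fli$, and $b_A(p)=0$ otherwise. Let $c_A(p)$ be $b_A(p)$ plus the number of $\pa$ immediately above $p$. Then $A$ is determined by $A^-$, $\tau(A)$ and the pair $(b_A,c_A)$.

In general, a \emph{pattern} on $T$ is a pair $(b,c)$ of maps from the nonempty positions to $\{0,1\}$ and $\mathbb N$, such that $c\ge b$ and $b(p)=0$ unless $p$ ends with $0$. It is \emph{regular} if a finite automaton reading $p$ computes $(b(p),c(p))$.

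Let $C=B[A/\al]$, and let $P$ be the set of free occurrences of $\al$ in $B$. Writing $[\cdot]$ for truth values, we have for each nonempty position $p$ of $B$
\begin{equation}\label{e-subst}
\tau(C)=\tau(B)+[\epsilon\in P]\,\tau(A),\qquad b_C(p)=b_B(p),\qquad c_C(p)=c_B(p)+[p\in P]\,\tau(A).
\end{equation}
Below each $p\in P$, the pattern of $C$ is that of $A$.

\textbf{Type graphs.} The \emph{annotations} of a term are the types of its variables and its type arguments. Each is given by a finite rooted graph with vertices labelled $\to$, $\forall\al$ or $\al$, and edges labelled $0,1,2$. There is at most one vertex $\forall\al$ for each $\al$. If there is one, it lies on every path from the root to a leaf $\al$, and its last visit binds that leaf. A $\mu$-expression gives such a graph of linear size, and graphs also allow abbreviations. The size $n$ of a term counts its nodes and its annotations. It does not count the types of its subterms.

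A variable $\al$ is \emph{free at} a vertex if some path from there to a leaf $\al$ avoids $\forall\al$. An internal vertex is \emph{shared} if it has at least two incoming edges, or if it is the root and has at least one. A term $M$ is \emph{tame} if no type variable bound in $M$, by $\forall$ or by $\La$, is free at a shared vertex of an annotation. For instance, a tame term may use all of system F together with closed recursive types such as $U$ or the type $\mu\beta.\forall\al.(\beta\to\al)\to(\beta\to\al)\to\al\to\al$ of Scott words.

The first lemma is a standard unfolding argument (compare \cite{GR13}).

\begin{lem}\label{l-regular}
A type graph denotes an \Fmu\ type $T$, and the patterns of the decorations of $T$ are exactly the regular patterns on $T$.
\end{lem}
\begin{proof}
A $\mu$-expression is an automaton for its own pattern. Conversely, take a graph and a deterministic automaton for a pattern. Call two positions similar if they lead to the same vertex and the same state, and each quantified variable free at that vertex is bound at the same position for both. Similar positions carry the same decorated subtree, apart from leading $\pa$.

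Consider an infinite branch. Among the vertices it visits infinitely often, let $v$ be the one visited first. The quantifier of a variable free at $v$ is visited before the first visit to $v$, hence only finitely often. So the branch contains two similar positions. Cut every branch at the first position similar to one of its proper prefixes. By K\"onig's lemma the result is finite, and tying each cut to that prefix with a $\mu$ gives the required expression. The zero pattern gives the first claim.
\end{proof}

\begin{lem}\label{l-graphs}
Type graphs for the types of all subterms of $M$ can be computed in polynomial time.
\end{lem}
\begin{proof}
We proceed by induction on subterms. Call a vertex closed if no variable quantified inside an annotation is free at it. We maintain a partition of the graph into blocks of size at most $n$, such that the root and the target of each edge between blocks are closed. Copies always receive fresh names for their quantifiers.

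For a variable, take its annotation as one block. For $\la x.u$ and $\La\al.u$, add a new root as a block, and in the first case a copy of the annotation of $x$. For $(u)v$, move the root along its edge $1$.

For $(u)T$, let $r=\forall\al$ be the root and add a copy of $T$. If $r$ was created for a $\La$, then it lies on no cycle. We redirect to $T$ the edges into leaves $\al$, and move the root along its edge $2$. Otherwise, by the invariant, a path from $r$ to an occurrence that it binds stays in the block of $r$. Copy this block, and let $r'$ be the copy of $r$. In the copy, redirect to $r$ the edges into $r'$, and redirect to $T$ the edges into leaves bound by $r'$. The new root is the child of $r'$.

Each step preserves the invariant and adds $O(n)$ vertices.
\end{proof}

\begin{prob}[\Dmu\ typing]\label{p-typing}
Given an \Fmu\ term $M^T$ without free term variables, decide whether $\vdash M:A$ holds in \Dmu\ for some decoration $A$ of $T$.
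\end{prob}

\section{Localization of \Dmu\ type inference}

We first replace derivations by labellings of the term (in \ref{ss-lev} and \ref{ss-correct}). These are a variant of the well-structured pseudo-terms of \cite{ABT07}. We then use them to check that typability still implies a polynomial bound (in \ref{ss-sound}).

\subsection{Levellings}\label{ss-lev}

Define the \emph{children} $A|_a$ of a type by
\begin{gather*}
(\pa^k(A\fm B))|_0=\pa^kA,\qquad(\pa^k(A\fli B))|_0=\pa^{k+1}A,\\
(\pa^k(A\fm B))|_1=(\pa^k(A\fli B))|_1=(\pa^k\forall\al.B)|_2=\pa^kB ,
\end{gather*}
and extend the notation to positions. Thus $\tau(A|_a)=\tau(A)+c_A(a)$.

Subterms are always taken as occurrences. A \emph{levelling} of $M$ gives to each variable and each subterm $t$ a level $\ell(t)\in\mathbb N$ and a decoration $\hat t$ of its type. It gives a flag $b(t)\in\{0,1\}$ to each variable and each application, and a decoration $A_t$ of $T$ to each $t=(u)T$. The occurrences of a variable carry the data of that variable. The argument of an application with flag $1$ is called a \emph{box}. Four conditions are required.

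\textbf{Local typing.} Each variable satisfies $\tau(\hat x)\ge\ell(x)+b(x)$, the free variables of $M$ have level $0$, and
\[
\begin{array}{llll}
t=\la x.u:&\hat x=\hat t|_0,\quad\hat u=\hat t|_1,&\ell(t)=\ell(x)=\tau(\hat t),&b(x)=b_{\hat t}(0);\\
t=(u)v:&\hat v=\hat u|_0,\quad\hat t=\hat u|_1,&\ell(t)=\tau(\hat u),&b(t)=b_{\hat u}(0);\\
t=\La\al.u:&\hat u=\hat t|_2,&\ell(t)=\tau(\hat t);\\
t=(u)T:&\hat t=(\hat u|_2)[A_t/\al],&\ell(t)=\tau(\hat u).
\end{array}
\]
In the last two lines, $\al$ is the variable of the outer quantifier.

\textbf{Linearity.} A variable with flag $0$ occurs at most once.

\textbf{Scope.} If $t$ is $\la x.u$ or $\La\al.u$, and its bound variable occurs free in a subterm $v$ of $u$ (annotations included), then $\ell(v)\ge\ell(t)$.

\textbf{Bang.} If $t=(u)v$ has flag $1$, then $v$ has at most one free occurrence of a term variable. That occurrence has flag $1$ and level $\ell(t)$. All other subterms of $v$ have level greater than $\ell(t)$.

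\smallskip
The \emph{depth} of a levelling is its largest level. Note that the types of $t$ and of its immediate subterms all begin with $\pa^{\ell(t)}$.

\subsection{Correctness of the conditions}\label{ss-correct}

\begin{thm}\label{t-correct}
Let $\Gamma;\Delta$ declare the free variables of $M$. Then $\Gamma;\Delta\vdash M:A$ if and only if $M$ has a levelling with $\hat M=A$ in which each free variable $x$ satisfies: $b(x)=1$ and $\hat x=\pa B$ if $x:B$ is in $\Gamma$; $b(x)=0$ and $\hat x=B$ if $x:B$ is in $\Delta$.
\end{thm}
\begin{proof}
To \emph{raise} a levelling, prefix each $\hat t$ with $\pa$ and add $1$ to all levels except those of the free variables. To \emph{lower} it, do the reverse. If the free variables have flag $0$, raising preserves the four conditions, and one may then change their flags to $1$. Indeed these variables lie in no box, and their types contain no $\La$-bound variable.

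For the `only-if' direction, use induction on the derivation. The rules for arrows and quantifiers add a node of level $0$, for which Scope is trivial. In ($\fli$ e) we first raise $N$ and flag $z$, which gives Bang. For ($\pa$ i), raise $M$ and flag the variables of $\Gamma$. For ($\pa$ e), substitute the levelled term $N$ for $x$. Bang is preserved because $x$ lies in no box, and Scope because nothing is captured. The other rules are immediate.

For the `if' direction, use induction on the number of nodes plus the sum of the levels. By (Weak) we may assume that only free variables are declared. Flagged variables common to several premises are renamed apart and then merged by (Cntr).
\begin{itemize}
\item If $M$ is a variable, use (Id), followed by ($\pa$ i) if it is flagged.
\item Suppose that $M$ is not a variable and $\ell(M)=0$. Its immediate subterms inherit levellings, and we apply the rule for its constructor. If $M=(u)v$ has flag $1$, we first lower $v$ and unflag its free variable. This gives a levelling by Bang: the applications in $v$ had positive level, so this variable lies in none of their boxes. Then ($\fli$ e) applies.
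\item Suppose that $\ell(M)\ge1$. Let $u_1,\dots,u_k$ be the maximal subterms of level $0$. They contain all free term variables of $M$. By Scope, no variable bound above $u_i$ is free in it, so $u_i$ inherits a levelling. By Bang, $u_i$ lies in no box. Its parent has positive level, so $\hat u_i=\pa B_i$ for some $B_i$. Replace each $u_i$ by a fresh unflagged variable $z_i$ and lower the result. By induction we get $;z_1:B_1,\dots,z_k:B_k\vdash N:A'$, where $A=\pa A'$ and $M=N[u_1/z_1,\dots,u_k/z_k]$. We conclude by ($\pa$ i), the induction hypothesis for the $u_i$, and ($\pa$ e).\qedhere
\end{itemize}
\end{proof}

Both translations keep types finite, or quantifier-free, if they were so. In particular a system F term is typable in \Dmu\ exactly when it is typable in \DLAL.

\subsection{Ptime reducibility}\label{ss-sound}

\begin{thm}\label{t-sound}
Let $M$ have size $n$ and a levelling of depth $d$. Every reduction sequence from $M$, or from the underlying untyped term, has at most $n^{2^{d+1}}$ steps. Every reduct has at most $n^{2^{d+1}}$ nodes, annotations not counted.
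\end{thm}
\begin{proof}
In a typed term without type redexes, a subterm in function position which erases to an abstraction is an abstraction. So untyped reductions lift to $M$, and it suffices to consider $M$. The two nodes of a redex have the same level, which we call the level of the step. Copies of nodes keep their data, and a type step $t$ substitutes $A_t$ in the types.

\emph{Reduction preserves Local typing, Linearity and Bang.} This is clear for type steps. For $t=(\la x.u)v$ we have $\hat v=\hat x$, $\hat u=\hat t$ and $b(x)=b(t)$. Hence Local typing is preserved. So is Linearity, since $v$ is duplicated only if it is a box. For Bang, two kinds of box $w$ can change. If $w$ lies in $u$ and contains $x$, then $t$ is flagged and has the level of the application of $w$, so $w[v/x]$ is again a correct box. If $w$ contains $t$, then $\ell(t)$ exceeds the level of the free variable of $w$. When $v$ is a box it cannot contain that variable, so the variable is not duplicated.

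\emph{Steps can be sorted by level.} A step of level $j$ duplicates no non-variable node of level at most $j$. It creates no redex of level $i<j$: the contractum and the substituted term have types beginning with $\pa^j$, so neither is an abstraction of level $i$. Hence a step of level $j$ followed by one of level $i<j$ can be replaced by one step of level $i$ followed by steps of level $j$. So every reduct is reached by a sequence with nondecreasing levels.

\emph{Steps of a single level $i$ at most square the size.} Start from a term with $m$ nodes. The boxes of its applications of level $i$ are disjoint, and contain no non-variable node of level $i$. After any number of steps, the term consists of original nodes, each at most once, and of chains $o_1[o_2[\cdots]]$ of copies of these boxes. There is at most one chain in place of each original variable occurrence. In a chain, $o_{j+1}$ is the box of the application that was contracted with the binder of the free variable of $o_j$. Each such binder is contracted at most once. So $o_{j+1}$ is a function of $o_j$, and the last box has no successor. Thus no box is repeated in a chain, and the size is at most $m+(m-1)m=m^2$.

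The bound on sizes follows. It also follows that each reduct has $k_i<n^{2^i}$ non-variable nodes of level $i$. Each step decreases $(k_0,\dots,k_d)$ lexicographically, and this vector takes at most $n^{2^{d+1}-1}$ values.
\end{proof}

\section{Parameterization and constraints for tame terms}\label{s-tame}

In this section $M$ is a tame instance of Problem \ref{p-typing}. We put parameters on a finite part of each type, and treat the rest by unification.

\subsection{Constraints generation}

A \emph{p-graph} is an acyclic type graph which may have \emph{holes} as extra leaves. Each hole is associated with a shared vertex of an annotation, and stands for the type at that vertex with an unknown regular pattern. Each edge has a label $(\mathbf b,\mathbf c)$, which gives the pattern at the positions reached through it. Here $\mathbf c$ is a linear form in integer parameters, and $\mathbf b$ is a boolean parameter on edges $0$ and is $0$ on other edges. A p-graph $G$ also has a linear form $\tau(G)$ for its leading $\pa$.

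Let $v$ be the root or a shared vertex of an annotation. Its \emph{free decoration} is obtained by unfolding the graph from $v$, stopping with a fresh hole whenever an edge enters a shared vertex, and using fresh parameters everywhere. It has size $O(n)$. By Lemma \ref{l-regular}, its instances with $\tau\ge0$ and $\mathbf c\ge\mathbf b$ are exactly the decorations of the type at $v$.

Take parameters for all levels and flags. We build a p-graph $G_t$ for each $\hat t$. Each construction works on copies, with fresh names for the quantifiers but with the same parameters and holes.
\begin{itemize}
\item $G_x$ is the free decoration of the annotation of $x$.
\item For $t=\la x.u$, add an arrow above $G_x$ and $G_u$. Its edges have the labels $(b(x),\tau(G_x)-\ell(t))$ and $(0,\tau(G_u)-\ell(t))$, and $\tau(G_t)=\ell(t)$. Require $\ell(x)=\ell(t)$. For $t=\La\al.u$, add a quantifier above $G_u$ in the same way.
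\item For $t=(u)v$ and $t=(u)T$, require $\ell(t)=\tau(G_u)$. If the root of $G_u$ is a hole, replace it here by a new free decoration of its vertex, and \emph{record} the pair formed by the hole and the new root. Let $(\mathbf b_a,\mathbf c_a)$ be the label of the edge $a$ of the root.

For $(u)v$, record the pair formed by the child $0$ and the root of $G_v$. Require $b(t)=\mathbf b_0$ and $\tau(G_v)=\ell(t)+\mathbf c_0$. The graph $G_t$ is rooted at the child $1$, with $\tau(G_t)=\ell(t)+\mathbf c_1$.

For $(u)T$, let $E$ be a free decoration of $T$, standing for $A_t$. Redirect to $E$ each edge into a leaf bound by the root, and add $\tau(E)$ to its form. The graph $G_t$ is then rooted at the child $2$, and $\tau(G_t)$ is $\ell(t)$ plus the form on that edge.
\end{itemize}
The last construction implements substitution, by \eqref{e-subst}, because the variable does not occur in any hole. This is where tameness is used. Each step adds $O(n)$ vertices, and all forms have polynomial bit size.

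We also require that all levels, all $\tau(G)$ and all forms $\mathbf c$ on edges are nonnegative, and that $\mathbf b=1$ implies $\mathbf c\ge1$ on each edge. Finally we add Linearity, Scope and Bang, which involve only levels and flags.

Since $M$ is well typed, the types that Local typing equates already have equal erasures. So a levelling amounts to a solution of these constraints, together with regular patterns for the holes such that the two vertices of each recorded pair have the same pattern below them.

\subsection{Eliminating the holes}

Let $\sim$ be the least equivalence on the vertices of all these p-graphs which contains the recorded pairs, identifies the copies of each hole, and relates the corresponding children of any two related internal vertices. It is computable in polynomial time. Related vertices denote types with the same positions and connectives. Let $\mathcal U$ be the set of equations between the labels of corresponding edges of related internal vertices.

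\begin{lem}\label{l-unif}
Fix a solution of the above constraints. The holes can be given regular patterns that satisfy all recorded pairs if and only if $\mathcal U$ holds.
\end{lem}
\begin{proof}
If such patterns exist, related vertices have the same pattern, by induction on the generation of $\sim$. So $\mathcal U$ holds.

Conversely, consider the automaton whose states are the classes of $\sim$. From a class containing an internal vertex, it follows the edges of that vertex and outputs their labels. This is well defined by $\mathcal U$. From a class containing only holes, it outputs $(0,0)$ forever. Give each hole the pattern of its class. By induction on the length of positions, every vertex then has the pattern of its class.
\end{proof}

\begin{thm}\label{t-tame}
For tame terms, the \Dmu\ typing problem is decidable in time polynomial in the size of the term.
\end{thm}
\begin{proof}
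By Theorem \ref{t-correct} and Lemma \ref{l-unif}, we have to solve a system of polynomial size. We do so as in \cite[Section 5]{ABT07}. The boolean constraints have the forms $\mathbf b=0$, $\mathbf b=1$, $\mathbf b=\mathbf b'$ and $\mathbf b\le\mathbf b'$. Propagating the value $1$ either refutes them or finds their least solution. The other constraints have the forms $\mathbf c=0$, $\mathbf c\ge0$ and $\mathbf c\ge1$ with $\mathbf c$ homogeneous, possibly under a hypothesis $\mathbf b=1$. The least boolean solution activates the fewest of them, so it is the only one to consider. The resulting linear system is solved over $\mathbb Q$ in polynomial time \cite{Kha79}. Multiplying a rational solution by a common denominator gives an integer one.
\end{proof}

\section{Solving the constraints for arbitrary terms}

Without tameness, one instantiation may modify infinitely many positions, and unification no longer suffices. We describe the constraints by an infinite graph (in \ref{ss-graph}), show that only simple enough paths matter (in \ref{ss-rank}), and explore those in polynomial space (in \ref{ss-space}).

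\subsection{The graph of positions}\label{ss-graph}

We take one \emph{slot} for each unknown type. There is one for each variable and each other subterm, and for each $t=(u)T$ there are two more, $A_t$ and $B_t=\hat u|_2$. A slot $s$ has a known erasure $T_s$, and unknowns $\tau_s,b_s,c_s$. Let $P_t$ be the set of occurrences in $B_t$ of the variable instantiated at $t$.

Each equation $s'=s|_a$ between slots gives a \emph{link} $(s,\{a\},s')$, and each type application gives a link $(t,P_t,A_t)$. A \emph{node} is a pair $(s,w)$ with $w$ an internal position of $T_s$. Its \emph{height} is $|w|$, and nodes of height $0$ are \emph{roots}. Nodes are joined by two kinds of undirected edges:
\begin{itemize}
\item \emph{link edges} between $(s,pw)$ and $(s',w)$, for each link $(s,P,s')$ and each $p\in P$;
\item \emph{gate edges} between $(B_t,w)$ and $(t,w)$.
\end{itemize}
Paths may repeat nodes. Adjacent nodes carry the same connective.

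Fix a letter $a$, and consider the components whose nodes have a child $a$. For $\nu=(s,w)$ write $b(\nu)=b_s(wa)$ and $c(\nu)=c_s(wa)$. If $wa\in P_t$, the step from $(B_t,w)$ to $(t,w)$ has \emph{weight} $\tau_{A_t}$, and the reverse step has weight $-\tau_{A_t}$. All other steps have weight $0$. By \eqref{e-subst}, what Local typing requires of the patterns is exactly that, for each $a$ and each step from $\nu$ to $\nu'$,
\begin{equation}\label{e-edge}
b(\nu')=b(\nu),\qquad c(\nu')=c(\nu)+\text{the weight of the step}.
\end{equation}

All remaining requirements concern polynomially many unknowns: the levels, the flags, the $\tau_s$, and the values of the patterns at positions of length $1$. They are Linearity, Scope, Bang, the conditions of Local typing on levels and flags, the equations $\tau_{s'}=\tau_s+c_s(a)$ for $s'=s|_a$, the first equation of \eqref{e-subst}, nonnegativity, and the pattern conditions at these positions. Call this finite system $\Const(M)$.

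By Lemma \ref{l-graphs}, we can build complete deterministic automata of polynomial size for the sets $P$ of the links, and for the positions of each connective in each $T_s$. The \emph{profile} of a word is the transformation it induces on the states of all these automata. It has polynomial size, and the profile of $aw$ is computed from $a$ and the profile of $w$.

Paths are the runs of a pushdown system with polynomially many states, which may test the profile of its stack. The node $(s,w)$ is the configuration with state $s$ and stack $w$, first letter on top. A link edge is traversed by popping $p$ while running the automaton of $P$, or by pushing $p$ while running a second copy of it backwards. The profile tells whether $(s,w)$ is a node with a child $a$, and gives the weights.

\begin{lem}\label{l-extend}
A solution of $\Const(M)$ extends to a levelling if and only if, for each letter $a$:
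\begin{enumerate}[(i)]
\item closed paths have weight $0$;
\item the weights of paths are bounded;
\item every path from a root $r$ to a root $r'$ has weight $c(r')-c(r)$, and if there is one then $b(r)=b(r')$;
\item every path from a root $r$ has weight at least $b(r)-c(r)$.
\end{enumerate}
\end{lem}
\begin{proof}
The conditions are necessary by \eqref{e-edge}, since regular patterns are bounded and satisfy $c\ge b$.

Conversely, if $\nu$ is connected to a root $r$, put $b(\nu)=b(r)$ and let $c(\nu)$ be $c(r)$ plus the weight of a path from $r$ to $\nu$. Otherwise put $b(\nu)=0$ and let $c(\nu)$ be the largest weight of a path ending at $\nu$. By (i)--(iv) this is well defined, extends the given values, and satisfies \eqref{e-edge} and $c\ge b$.

By Lemma \ref{l-regular}, it remains to see that these patterns are regular. By (ii), the pushdown system can keep the accumulated weight in its finite control. Its tests can be removed by storing with each stack letter the profile of the stack up to that letter. In an ordinary pushdown system, the configurations reachable from a regular set form a regular set \cite{Buc64}. So for each slot $s$ and each of the finitely many weights $j$, the set of $w$ such that a path of weight $j$ ends at $(s,w)$ is regular. The same holds for paths from a given root. The patterns are determined by these sets.
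\end{proof}

\subsection{Paths of small rank}\label{ss-rank}

An \emph{$h$-excursion} of a path is a maximal nonempty subpath whose nodes have height at least $h$. The excursions form a finite tree, in which the children of an $h$-excursion are the $(h+1)$-excursions inside it. The \emph{rank} of the path is the Strahler number of this tree. That is, only the empty tree has rank $0$, and a tree has rank at most $k+1$ if it has a downward path from the root such that all subtrees hanging from that path have rank at most $k$.

Passing to a subpath does not increase the rank. The rank is unchanged if we reverse the path, add or remove a common suffix in all its positions, or add a final node lower than all the others. We also use the following rule.
\begin{itemize}
\item[$(*)$] Suppose that a path is cut at some nodes into pieces of rank at most $k$, and that every excursion containing a cut point contains a given point $z$ of the path. Then the path has rank at most $k+1$.
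\end{itemize}
Indeed the excursions containing $z$ form a downward path from the root, and every other excursion is an excursion of one piece. In particular, $(*)$ applies to any concatenation of two paths.

The next lemma is the key to the space bound.

\begin{lem}[Exchange]\label{l-rank}
There is a bound $K$, polynomial in $n$, such that any two connected nodes are joined by a path of rank at most $K$.
\end{lem}
\begin{proof}
A \emph{descent} is a path whose last node, and no other, is lower than its first node.

Consider the triples formed by a root $r$, a link $(s,P,s')$ and a state $q$ of the automaton of $P$. Their number $m$ is polynomial. Let $F_k$ be the set of triples for which some path of rank at most $k$ leads from $r$ to a node $(s,y)$ such that $y$ takes the automaton to $q$. These sets increase with $k$. So we can fix $k$ with $1\le k\le3m+1$ and $F_k=F_{k+3}$.

\emph{Claim: a node with a descent of rank at most $k+3$ has a descent of rank at most $k$.}

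Let the node be $(s_0,w)$. Each edge keeps the position of its lower end as a suffix. Hence all nodes of the descent except the last have the suffix $w$. The last edge goes from some $(s,yw)$ to $(s',w_2)$ along a link $(s,P,s')$, where $w=w_1w_2$, $w_1\ne\epsilon$ and $yw_1\in P$. Drop this edge and remove the suffix $w$ everywhere. Prefixes of internal positions are internal, so we obtain a path from the root $(s_0,\epsilon)$ to $(s,y)$, of rank at most $k+3$.

By the choice of $k$, there is a path $\pi$ of rank at most $k$ from $(s_0,\epsilon)$ to some $(s,y')$, where $y'$ leads to the same state as $y$. In particular $y'w_1\in P$. Append $w$ to all positions of $\pi$, and follow the resulting sequence from $(s_0,w)$. If it consists of nodes, we reach $(s,y'w)$ and descend to $(s',w_2)$.

Otherwise, consider the first step that leaves the set of nodes. It is not along a link edge, whose two ends carry the same subtree. It is not from $B_t$ to $t$, since internal positions of $B_t$ are internal in $t$. So it goes from $(t,xw)$ to $(B_t,xw)$, where $x$ is internal in $B_t$, and $xw$ is internal in $t$ but not in $B_t$. Then $xw=pw'$ with $p\in P_t$ and $|p|>|x|$. Hence $|w'|<|w|$, and we can descend from $(t,xw)$ to $(A_t,w')$ instead. In both cases the descent has rank at most $k$, which proves the claim.

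Call a node \emph{low} if it has no descent of rank at most $k$. From any node, successive descents of rank at most $k$ lead to a low node. Their concatenation has rank at most $k+1$, by $(*)$ with $z$ the first node.

Now let $\nu_0,\dots,\nu_j$ be any path, and join each $\nu_i$ in this way to a low node $\mu_i$. The path from $\mu_i$ to $\mu_{i+1}$ through $\nu_i$ and $\nu_{i+1}$ has rank at most $k+3$. By the claim, it goes below neither of its ends. So all the $\mu_i$ have the same height, which is minimal on the concatenation of these paths. By $(*)$, this concatenation has rank at most $k+4$. Adding the two end pieces joins $\nu_0$ to $\nu_j$ with rank at most $k+6$. We take $K=3m+7$.
\end{proof}

\subsection{The decision procedure}\label{ss-space}

For each letter $a$, we consider the following polynomially many families of paths: the closed paths that never go below their first node; all paths; the paths between two given roots; the paths from a given root. They correspond to conditions (i)--(iv).

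\begin{lem}\label{l-machine}
For each family there is a nondeterministic machine, working in polynomial space, whose steps emit $0$ or symbols $\pm\tau_{A_t}$, with the following properties. The sum emitted by an accepting computation is the weight of a path in the family. The weight of each path of rank at most $K+2$ in the family is obtained in this way.
\end{lem}
\begin{proof}
The pushdown system subdivides link edges monotonically, which does not change the tree of excursions. Define a procedure $\mathit{Run}(q,q',\theta)$ that guesses a run from state $q$ to state $q'$ which begins and ends with a stack of profile $\theta$ and never pops it. The procedure simulates directly the steps at that height. For an excursion above it, the procedure guesses the letter $e$ pushed, the push transition and the matching pop transition, and calls itself with the profile obtained from $e$ and $\theta$.

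One of these calls may be postponed to the end and executed as a tail call. This changes only the order of the emitted symbols. By the definition of rank, and by induction, a run of rank at most $j$ can be simulated with at most $j$ frames. We allow $K+2$ frames, each of polynomial size.

For closed paths, guess a word letter by letter, keeping only its profile $\theta$, and call $\mathit{Run}(s,s,\theta)$ for a suitable slot $s$. For the other families, start from the empty stack. Where an end of the path is unconstrained, add an initial state that pushes arbitrarily, or a final state that pops. This does not change the tree of excursions either.
\end{proof}

\begin{thm}\label{t-upper}
The \Dmu\ typing problem is in Pspace.
\end{thm}
\begin{proof}
Let $N=2^{n^{O(1)}}$ bound the number of configurations of these machines. Let $\mathcal S$ be the system consisting of:
\begin{itemize}
\item $\Const(M)$;
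\item for each accepting computation of length at most $N$, the corresponding instance of (i), (iii) or (iv);
\item for each cycle of configurations of length at most $N$ that lies on an accepting computation, the equation saying that its emitted sum is $0$.
\end{itemize}
A levelling gives a solution of $\mathcal S$, by Lemma \ref{l-extend}. For the last item, repeating a cycle of nonzero sum would contradict (ii).

Conversely, take a solution of $\mathcal S$. By removing cycles, every accepting computation has the same sum as one of length at most $N$. So (i)--(iv) hold for the paths of rank at most $K+2$ in our families. In each component choose a node $\nu_0$ of minimal height. For each node $\nu$ choose, by Lemma \ref{l-rank}, a path of rank at most $K$ from $\nu_0$ to $\nu$, and let $\phi(\nu)$ be its weight. A step from $\nu$ to $\nu'$ completes two chosen paths into a closed path at $\nu_0$ of rank at most $K+2$. So this step has weight $\phi(\nu')-\phi(\nu)$. Thus (i) holds, and the weight of a path depends only on its ends. By Lemma \ref{l-rank} again, (ii)--(iv) hold for all paths. Hence $M$ has a levelling.

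Once the boolean unknowns are fixed, $\mathcal S$ is a linear system in polynomially many unknowns. Its constraints have the forms $\mathbf c=0$, $\mathbf c\ge0$ and $\mathbf c\ge1$, with $\mathbf c$ homogeneous and with coefficients of polynomial bit size. If it is solvable, Cramer's rule applied to a minimal face gives a rational solution of polynomial bit size, whatever the number of constraints. Scaling gives such an integer solution.

So we can enumerate the candidate solutions in polynomial space. For each one, a violated constraint can be searched for in nondeterministic polynomial space. We conclude by Savitch's theorem and Theorem \ref{t-correct}.
\end{proof}

\section{A matching lower bound}

Given complete deterministic automata $\mathcal A_1,\dots,\mathcal A_m$ over $\{\mathtt a,\mathtt b\}$, it is Pspace-complete to decide whether they accept a common word \cite{Koz77}. We build a term which is typable exactly when they do not. The idea is that $\mathcal A_i$ removes modalities from the positions it accepts, and that no position may lose all of them.

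For the states $q$ of $\mathcal A_i$, define types by the equations
\[
T_q=T_{q\mathtt a}\to T_{q\mathtt b}\to L_q\to\al,\qquad
L_q=\begin{cases}\al&\text{if $q$ is accepting,}\\U&\text{otherwise.}\end{cases}
\]
Let $T_i$ be the type of the initial state. Then $T_i[U/\al]=U$. Code a word $w$ by the position $\bar w$, where $\mathtt a\mapsto0$ and $\mathtt b\mapsto10$. In $T_i$, position $111$ carries $\al$, and position $\bar w110$ carries $\al$ exactly when $\mathcal A_i$ accepts $w$.

Let $g_i$ be a variable of type $\forall\al.T_i$, and give all other variables the type $U$. With application associating to the left, consider the terms
\begin{gather}
e\,(z\,z\,z),\qquad e\,(\la y.(\la x_1.\la x_2.x_1)\,y\,y),\label{e-g1}\\
e_0\,z,\qquad e_{i-1}\,(g_i\,U),\quad e_i\,(g_i\,U)\quad(1\le i\le m),\qquad e_m\,z',\label{e-g2}\\
\la y_1.\la y_2.\la y_3.\,z'\,y_1\,y_2\,y_3\,z'.\label{e-g3}
\end{gather}
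Let $M$ be obtained by applying a fresh variable $k$ to all of them, and abstracting all free variables. It is a well-typed term of polynomial size.

\begin{lem}\label{l-hard}
$M$ has a levelling if and only if no word is accepted by all the $\mathcal A_i$.
\end{lem}
\begin{proof}
Take a levelling. All arguments of a given variable have the same type. Let $X_i$ be the type of the arguments of $e_i$, so that $X_0=\hat z$ and $X_m=\hat z'$.

The term $z\,z\,z$ gives $X_0|_0=X_0|_{10}=X_0$, hence $X_0|_{\bar w}=X_0$ for all $w$. By \eqref{e-g1}, $X_0|_{11}$ is the type of $\la y.(\la x_1.\la x_2.x_1)\,y\,y$. Here $y$ is flagged, and the body has the type $\hat y$. So, with $\gamma=c_{X_0}(111)$, we have for all $w$
\[
b_{X_0}(\bar w110)=1,\qquad c_{X_0}(\bar w110)=\gamma .
\]
By \eqref{e-g2}, $X_{i-1}$ and $X_i$ are two instances of $\hat g_i|_2$. By \eqref{e-subst}, there is an integer $d_i$ such that, at every nonempty position $p$ of $T_i$,
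\[
b_{X_i}(p)=b_{X_{i-1}}(p),\qquad c_{X_i}(p)=c_{X_{i-1}}(p)-[\text{$p$ carries $\al$ in $T_i$}]\,d_i .
\]
By \eqref{e-g3}, $X_m|_{1110}=X_m$. Comparing the leading $\pa$ gives $c_{X_m}(111)=0$, that is $\sum_id_i=\gamma$. If all automata accepted $w$, then at $\bar w110$ we would have $c_{X_m}=0$ and $b_{X_m}=1$, which is impossible.

Conversely, suppose that there is no common word. For a reachable state $\vec q$ of the product automaton, let $f_i(\vec q\,)$ be the number of accepting states among $q_1,\dots,q_i$. It is at most $m-1$. For $0\le i\le m$, define
\[
Y_i(\vec q\,)=Y_i(\vec q\,\mathtt a)\fm Y_i(\vec q\,\mathtt b)\fm\bigl(\pa^{m-1-f_i(\vec q\,)}O\fli\pa^{m-i}O\bigr),\qquad O=Y_m\fm O,
\]
where $Y_i$ denotes the type of the initial state. This is a finite system of equations. The type $Y_0(\vec q\,)$ does not depend on $\vec q$. Define $C_i$ by the equations of $Y_i$, with $\al$ in place of the right-hand $O$, and also of the left-hand $O$ when $q_i$ is accepting. Then $C_i$ decorates $T_i$, and
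\[
C_i[\pa O/\al]=Y_{i-1},\qquad C_i[O/\al]=Y_i .
\]
Give level $0$ to the outer abstractions and their variables, and level $1$ to everything else. Flag the outer variables, $y$, $y_3$, and the application to $y_3$. Put
\[
\hat z=\pa Y_0,\quad\hat z'=\pa Y_m,\quad\hat g_i=\pa\forall\al.C_i,\quad\hat e_i=\pa(Y_i\fm O),\quad\hat e=\pa((\pa^{m-1}O\fli\pa^mO)\fm O),
\]
and $\hat y=\hat x_1=\hat x_2=\pa^{m+1}O$. Give $y_1,y_2,y_3$ the types $\hat z'|_0,\hat z'|_{10},\hat z'|_{110}$. The arguments of $k$ then have types $\pa D_1,\dots,\pa D_r$, and we put $\hat k=\pa(D_1\fm\cdots\fm D_r\fm O)$. Local typing holds by the equations above. Linearity and Scope are immediate. The only box is $y_3$, which is flagged and has the level of its application.
\end{proof}

\begin{rem}
The reduction also works if annotations must be written as $\mu$-expressions. Assume that all automata have the states $1,\dots,r$, with $1$ initial. Code $\mathtt a$ by $\mathtt a^r\mathtt b$ and $\mathtt b$ by $\mathtt a^{2r}\mathtt b$. Replace each automaton by one with states $1,\dots,3r$, in which $\mathtt a$ leads from $j$ to $j+1$, and $\mathtt b$ leads from $r+j$ and $2r+j$ to the old successors $j\mathtt a$ and $j\mathtt b$. All other transitions go to a rejecting sink. Add a similar automaton for the set of codes. Apart from the sink, whose type has constant size, each automaton is now a path with backward edges. So each $T_i$ is a $\mu$-expression of linear size.
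\end{rem}

Theorems \ref{t-correct}, \ref{t-tame} and \ref{t-upper} and Lemma \ref{l-hard} together give our main result.

\begin{thm}\label{t-main}
Given an \Fmu\ term $M^T$, deciding whether $\vdash M:A$ holds in \Dmu\ for some decoration $A$ of $T$ is Pspace-complete. For tame terms, which include all system F terms and all untyped terms, it takes polynomial time.
\end{thm}

\section{Untyped terms and data-types}\label{s-untyped}

\subsection{Inference without annotations}

Call a closed untyped term \emph{typable} if it can be typed with quantifier-free \Dmu\ types. By Theorem \ref{t-correct}, this means that it has a levelling by such types. Let $L=\mu\al.\al\fm\al$. Substituting $L$ for all type variables shows that this is Problem \ref{p-typing} with every variable annotated by $U$. Linear programming is not needed in this case.

\begin{thm}\label{t-untyped}
Given a closed untyped term of size $n$, one can decide in time $O(n^2)$ whether it is typable, and if so compute a levelling of least depth. The same holds for typability with finite types, that is in propositional \DLAL.
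\end{thm}
\begin{proof}
Say that $\la x.u$ has domain $x$ and codomain $u$. If $t=(u)v$, say that $u$ has domain $v$ and codomain $t$. Compute by unification the least equivalence on variables and subterms such that all domains of members of a class are equivalent, and likewise for codomains. In any levelling, equivalent elements have the same type. So each class $X$ has a number $\tau_X$ of leading $\pa$. If it has a domain $X_0$ and a codomain $X_1$, it also has a flag $b_X$, and
\[
\tau_{X_0}\ge\tau_X+b_X,\qquad\tau_{X_1}\ge\tau_X .
\]
Conversely, such numbers give types $\pa^{\tau_X}F_X$ satisfying Local typing. If $X$ has no domain, $F_X$ is a type variable. Otherwise it is the arrow from $\pa^{\tau_{X_0}-\tau_X-b_X}F_{X_0}$ to $\pa^{\tau_{X_1}-\tau_X}F_{X_1}$, which is $\fli$ if $b_X=1$ and $\fm$ if not. These types are finite if the graph of classes is acyclic. If it has a cycle, no levelling has finite types.

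Every level is some $\tau_X$ and every flag is some $b_X$. So the other conditions add $O(n^2)$ constraints on these unknowns. Take the least boolean solution, as before. What remains has the form $\tau_X\ge\tau_Y+e$ with $e\in\{0,1\}$. View each constraint as an arc of length $e$. The system is solvable exactly when no strongly connected component contains an arc of length $1$. Longest paths in the graph of components then give its least solution in $\mathbb N$. The numbers $\tau_X$ of any levelling solve this system, so the depth obtained is least.
\end{proof}

\subsection{Functions on words}

Let $\underline w=\la s_0.\la s_1.\la z.\,s_{w_1}(\cdots(s_{w_j}z))$ be the Church code of a binary word. Its Scott code is built from $\mathit{nil}=\la a_0a_1e.e$ and $\mathit{cons}_i=\la y\,a_0a_1e.\,a_i\,y$. As explained in \cite[Section 6]{ABT07}, a program must be typable on all its inputs. One test input is enough: call a closed untyped term $M$ \emph{accepted} if $M\,\underline{0011}$ is typable. This is decidable in quadratic time.

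\begin{thm}
If $M$ is accepted, all reduction sequences from $M\,\underline w$ have length and term sizes polynomial in $|w|$. Conversely, for every Ptime function $f$ on binary words there is an accepted $M$ such that $M\,\underline w$ reduces to the Scott code of $f(w)$ for all $w$.
\end{thm}
\begin{proof}
Take a levelling of $M\,\underline{0011}$. The variables $s_0,s_1$ are flagged. Their applications are not, since each $s_i$ has an argument with at least two free occurrences. Local typing gives $\hat s_i|_0=\hat s_i|_1=\hat z$. Scope gives $\tau(\hat s_i)\ge\ell(z)\ge\ell(s_1)\ge\ell(s_0)$. So the same data define a levelling of $M\,\underline w$ for every $w$, of no greater depth, and Theorem \ref{t-sound} applies.

For the converse, take a machine with finitely many binary stacks which computes $f(w)$ from the reverse of $w$ in at most $c(|w|+1)^k$ steps, and then stays in its final configuration. Code its states by projections $q$, its stacks by Scott words $y_h$, and its configurations by $\la z.\,z\,q\,y_1\cdots y_s$. Let $\mathit{step}=\la x.\,x\,(\la q.\,q\,R_1\cdots R_r)$, where the closed term $R_j$ maps the stacks to the configuration that follows state $j$. If that state pops stack $h$, then
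\[
R_j=\la y_1\cdots y_s.\,y_h\,Q_0\,Q_1\,(Q\,\mathit{nil})\,\vec y,
\]
where $\vec y$ lists the other stacks, and the closed terms $Q_0,Q_1,Q$ rebuild a configuration. No variable occurs twice in $\mathit{step}$, nor in the evident terms $\mathit{init}$ and $\mathit{out}$ for input and output. Every such closed term has the type $L=L\fm L$.

Let $N[A]=(A\fm A)\fli\pa(A\fm A)$. For every $A$, the Church numerals $\mathsf 0,\mathsf 1,\mathsf c$ have type $N[A]$, and the usual $\mathit{succ}$ and $\mathit{add}$ are linear operations on it. Put
\begin{align*}
P_0&=\mathsf c,\qquad P_j=P_{j-1}\,(\mathit{add}\ p_j)\,\mathsf 0,\\
H&=\la p_1\cdots p_k\,y.\ \mathit{out}\,(P_k\ \mathit{step}\ (\mathit{init}\ y)),\\
S_i&=\la g\,p_1\cdots p_k\,y.\ g\,(\mathit{succ}\ p_1)\cdots(\mathit{succ}\ p_k)\,(\mathit{cons}_i\,y),\\
M&=\la x.\ x\,S_0\,S_1\,H\,\mathsf 1\cdots\mathsf 1\ \mathit{nil}.
\end{align*}
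Then $M\,\underline w$ calls $H$ with $k$ copies of $|w|+1$ and the reverse of $w$, so it computes $f(w)$.

For the typing, let $A_k=L$ and $A_{j-1}=N[A_j]$. Let $G_{k+1}=\pa(L\fm L)$ and $G_j=N[A_j]\fli\pa G_{j+1}$. Flag $p_j$ and give it level $j$. Give $g$ level $1$ and $y$ level $k+2$. Put
\[
\hat p_j=\hat P_j=\pa^{j+1}N[A_j],\qquad\hat y=\pa^{k+2}L,\qquad\hat g=\hat H=\pa G_1,\qquad\hat S_i=\pa(G_1\fm G_1).
\]
The closed auxiliary terms get their usual levellings, raised as needed. The other boxes are either closed, or are $\mathit{add}\ p_j$ and $\mathit{succ}\ p_j$, whose applications have level $j$. So Bang holds. Subterms containing $g$, $p_j$ or $y$ free have level at least $1$, $j$ or $k+2$ respectively, so Scope holds. Thus $M$ has the type
\[
\bigl((G_1\fm G_1)\fli(G_1\fm G_1)\fli\pa(G_1\fm G_1)\bigr)\fm\pa^{k+2}L,
\]
whose domain is a type of every Church word.
\end{proof}

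\section{Conclusion}

Decoration in \DLAL\ remains decidable when system F is extended with arbitrary recursive types, and its complexity is then exactly Pspace. The hardness comes from instantiating a variable that occurs inside a recursive or shared type. When this does not happen, polynomial time is retained, and this case already gives a criterion for untyped programs that captures the Ptime functions. As in \cite{ABT07}, type abstractions and type applications are part of the input: we do not infer polymorphism. The algorithms have not been implemented.

\end{document}
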